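\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Natural}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The error terms in Guerra's interpolation via the Mecke formula.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short direct proof of the theorem of Panchenko and Talagrand that identifies the error terms in Guerra's interpolation with averages over two replicas in a Derrida-Ruelle cascade. The Mecke formula writes such an average as an integral, and one change of variables factorizes this integral. No invariance property of the cascades and no result about the Poisson-Dirichlet distribution is needed.
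\end{abstract}

\section{Introduction.}

Guerra \cite{Guerra} bounded the free energy of the Sherrington-Kirkpatrick model \cite{SK} by the Parisi formula \cite{Parisi} using an interpolation with explicit error terms, and Talagrand \cite{TP} proved the formula by showing that these terms are small. The bound itself is easier to obtain if one interpolates on a Derrida-Ruelle cascade \cite{Ruelle}, as in the work of Aizenman, Sims and Starr \cite{ASS}. Panchenko and Talagrand \cite{PT} showed that nothing is lost in doing so: Guerra's $r$th error term is the contribution of the pairs of replicas that separate at level $r$ of the cascade. The purpose of this note is to simplify the proof of their theorem.

The argument in \cite{PT} has three stages. An invariance property of marked Poisson processes, of the type found by Bolthausen and Sznitman \cite{BS}, is proved first. It is then extended to cascades (see also \cite{Arguin} for Gaussian marks). Finally, the probability of separating at level $r$ is computed from Ruelle's results on the Poisson-Dirichlet distribution. This invariance remains the usual tool; see Theorem 4.4 in \cite{Pan} and Appendix A in \cite{CM}. Another proof, in Section 14.3 of \cite{Tbook}, differentiates the free energy of a perturbed cascade twice and isolates the level $r$ by means of auxiliary random signs.

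Here we simply compute the average. After the denominator is written as a Laplace integral, the Mecke formula gives an integral with one variable for each vertex on the paths of the two replicas. A change of variables, affine on the logarithmic scale, produces Guerra's densities and leaves a product of one-dimensional integrals. All of them equal $1$, except the one at the vertex where the paths part, which equals $m_r-m_{r-1}$. Thus the density and the constant come out of the same step, and there is no need to reorder a tilted cascade or to identify its distribution.

The tools are classical. Palm calculus and Laplace transforms are standard for sampling from normalized Poisson sums \cite{Pitman} and from hierarchies of such sums \cite{CLOP}. The closest computation we know is that of Derrida and Mottishaw \cite{DM}, who obtain the overlap probabilities of a Poisson cascade without marks from recursions for generating functions. Our change of variables rests on the same homogeneity of $x^{-1-m}dx$ as the invariance in \cite{BS}, \cite{PT}. What we add is the observation that the integral factorizes in the presence of arbitrary marks, which proves the whole theorem at once.

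Let $H_N$ be a centered Gaussian process on $\Sigma_N=\{-1,+1\}^N$ with
$$
\e H_N(\sigma^1)H_N(\sigma^2)=N\xi(R_{1,2}),\qquad R_{1,2}=N^{-1}\sigma^1\cdot\sigma^2,
$$
where $\xi$ is smooth and convex and $\xi(0)=0$. We fix $h\in\Reals$, $k\geq 1$ and
$$
0=m_0<m_1<\ldots<m_k<m_{k+1}=1,\qquad 0=q_0<q_1<\ldots<q_{k+1}=1.
$$
As in \cite{PT}, the cascade requires $m_k<1$. Guerra's choice $m_k=1$ is recovered at the end of this section.

{\it Guerra's error terms.} For $0\leq l\leq k$, let $z_l\in\Reals^N$ have i.i.d. centered Gaussian coordinates of variance $\xi'(q_{l+1})-\xi'(q_l)$. These vectors are independent of each other and of $H_N$. For $Z=(z_1,\ldots,z_k)$ and $0\leq t\leq 1$, set
$$
H_t(\sigma,Z)=\sqrt{t}\,H_N(\sigma)+\sqrt{1-t}\sum_{0\leq l\leq k}z_l\cdot\sigma+h\sum_{i\leq N}\sigma_i.
$$
Starting from $X_k=\log\sum_\sigma\exp H_t(\sigma,Z)$, define for $l=k,\ldots,1$
\begin{equation}
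X_{l-1}=\frac{1}{m_l}\log\e_l\exp m_lX_l,\qquad W_l=\exp m_l(X_l-X_{l-1}),
\label{rec}
\end{equation}
where $\e_l$ integrates $z_l$. Guerra's interpolation is $\varphi(t)=N^{-1}\e X_0$.

Given $1\leq r\leq k+1$, let $Z^1,Z^2$ be copies of $Z$ whose components coincide for $l<r$ and are independent for $l\geq r$. Let $X_l^j,W_l^j$ be the quantities (\ref{rec}) for $Z^j$, with $H_N$ and $z_0$ common to both copies. For $f:\Sigma_N^2\to\Reals$, put
$$
\bar f(Z^1,Z^2)=\sum_{\sigma^1,\sigma^2}f(\sigma^1,\sigma^2)\prod_{j=1,2}\exp\bigl(H_t(\sigma^j,Z^j)-X_k^j\bigr)
$$
and
\begin{equation}
\mu_r(f)=\e\Bigl[\bar f(Z^1,Z^2)\prod_{1\leq l<r}W_l^1\prod_{r\leq l\leq k}W_l^1W_l^2\Bigr].
\label{mu}
\end{equation}
The error terms are $\mu_r(\Delta(R_{1,2},q_r))$, where $\Delta(x,q)=\xi(x)-x\xi'(q)+\theta(q)$ and $\theta(q)=q\xi'(q)-\xi(q)$.

{\it The interpolation on a cascade.} Consider the tree $\Natural^0\cup\ldots\cup\Natural^k$ with root $\emptyset$. A vertex $a\in\Natural^l$ has depth $|a|=l$, parent $a^-$ if $l\geq 1$, and children $(a,n)$ if $l<k$. We write $b\preceq a$ if $b$ lies on the path from $\emptyset$ to $a$, endpoints included. Greek letters $\alpha,\beta,\gamma,\delta$ denote leaves, and $\alpha\wedge\beta$ is the first index at which $\alpha$ and $\beta$ differ, with $\alpha\wedge\alpha=k+1$.

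Independently for each $a$ of depth $l-1<k$, let $(u_{(a,n)})_{n\geq 1}$ be the points, in decreasing order, of a Poisson process on $(0,\infty)$ with intensity $x^{-1-m_l}dx$. The weights of the cascade are
$$
v_\alpha=\prod_{\emptyset\neq a\preceq\alpha}u_a,\qquad w_\alpha=v_\alpha\Big/\sum_\beta v_\beta.
$$
Attach to each $a\neq\emptyset$ a copy $z_a$ of $z_{|a|}$, independent of everything else, and let $Z_a=(z_b)_{\emptyset\neq b\preceq a}$. Let $\la\cdot\ra$ be the average over two independent samples $(\sigma^1,\alpha)$, $(\sigma^2,\beta)$ from the probability measure proportional to $w_\alpha\exp H_t(\sigma,Z_\alpha)$.

\begin{theorem}\label{Main}{\rm (Panchenko-Talagrand)}
For $0\leq t\leq 1$,
\begin{equation}
\varphi(t)=\frac{1}{N}\,\e\log\sum_{\alpha,\sigma}w_\alpha\exp H_t(\sigma,Z_\alpha),
\label{same}
\end{equation}
and, for every $1\leq r\leq k+1$ and $f:\Sigma_N^2\to\Reals$,
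\begin{equation}
\e\bigl\la f(\sigma^1,\sigma^2)I(\alpha\wedge\beta=r)\bigr\ra=(m_r-m_{r-1})\mu_r(f).
\label{main}
\end{equation}
\end{theorem}
The choices $f=1$ and $f=\Delta(R_{1,2},q_r)$ give Theorems 3 and 4 of \cite{PT}. Their Theorem 5 describes $\mu_r$ by a single sample from another cascade. Let $w_\alpha'$ be the weights with parameters $m_l'=m_l/2$ for $l<r$ and $m_l'=m_l$ for $l\geq r$. Attach to the vertices of depth $l$ independent copies of the pair $(z_l^1,z_l^2)$, and let $\la\cdot\ra_r$ be the average over $(\sigma^1,\sigma^2,\alpha)$ with weights proportional to $w_\alpha'\exp(H_t(\sigma^1,Z_\alpha^1)+H_t(\sigma^2,Z_\alpha^2))$.

\begin{theorem}\label{Coupled}{\rm (Panchenko-Talagrand)}
For every $f:\Sigma_N^2\to\Reals$, $\mu_r(f)=\e\la f\ra_r$.
\end{theorem}

{\it Guerra's formula.} Let us recall how Theorem \ref{Main} is used. If $\xi'(0)=0$, the fields $\sum_l z_l\cdot\sigma$ at $(\sigma^1,\alpha)$ and $(\sigma^2,\beta)$ have covariance $NR_{1,2}\xi'(q_{\alpha\wedge\beta})$. Differentiating (\ref{same}), integrating by parts in the Gaussian variables and applying (\ref{main}), we get for $0<t<1$
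\begin{align*}
2\varphi'(t)&=\xi(1)-\xi'(1)-\e\bigl\la\xi(R_{1,2})-R_{1,2}\xi'(q_{\alpha\wedge\beta})\bigr\ra\\
&=-\theta(1)+\sum_{1\leq r\leq k+1}(m_r-m_{r-1})\Bigl(\theta(q_r)-\mu_r\bigl(\Delta(R_{1,2},q_r)\bigr)\Bigr).
\end{align*}
Since $\e_lX_l\leq X_{l-1}\leq\log\e_l\exp X_l$, all the $|X_l|$ are at most a constant times $1+\max_\sigma|H_N(\sigma)|+\sum_p|z_p|$, uniformly in $t$ and $m_k$. By dominated convergence, $\varphi(t)$ and $\mu_r(f)$ are jointly continuous in $(t,m_k)$ up to $m_k=1$. So we can integrate in $t$ and let $m_k\to 1$. The term $r=k+1$ disappears and what remains is Guerra's formula.

\section{Two facts about Poisson point processes.}

The only input to the proofs of Theorems \ref{Main} and \ref{Coupled} is the following pair of textbook formulas, valid for any intensity. They are the Laplace functional and the multivariate Mecke formula (Theorems 3.9 and 4.4 in \cite{LP}), written for a Poisson process with independent marks (Theorem 5.6 in \cite{LP}).

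\begin{lemma}\label{Poisson}
Let $(u_n)_{n\geq 1}$ enumerate a Poisson process on $(0,\infty)$ with infinite, $\sigma$-finite intensity $\lambda$. Let $(\omega_n)$ be i.i.d. and independent of $(u_n)$, let $A_n=A(\omega_n)\geq 0$ and $S=\sum_n u_nA_n$. For $\tau>0$,
\begin{equation}
-\log\e e^{-\tau S}=\e\int\bigl(1-e^{-\tau xA_1}\bigr)\lambda(dx),
\label{laplace}
\end{equation}
and, for $d\geq 1$ and measurable $g\geq 0$,
\begin{multline}
\e\Bigl[e^{-\tau S}\sum_{n_1,\ldots,n_d\ {\rm distinct}}g\bigl((u_{n_i},\omega_{n_i})_{i\leq d}\bigr)\Bigr]\\
=\bigl(\e e^{-\tau S}\bigr)\,\e\int g\bigl((x_i,\omega_i)_{i\leq d}\bigr)\prod_{i\leq d}e^{-\tau x_iA_i}\lambda(dx_i).
\label{mecke}
\end{multline}
\end{lemma}

It will pay to normalize the intensities in a particular way. For $0\leq l\leq k$ and $y>0$, let
$$
L_l(y)=\exp\bigl(-y^{m_{l+1}}/m_{l+1}\bigr),\qquad\lambda_l(dy)=c_l\,y^{-1-m_l}dy,
$$
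where $c_l>0$ is chosen so that
\begin{equation}
\int y^{m_{l+1}}L_l(y)\lambda_l(dy)=1.
\label{one}
\end{equation}
The integral converges because $m_{l+1}>m_l$. Note that $-L_l'(y)=y^{m_{l+1}-1}L_l(y)$. In particular, $c_0=1$ and $\lambda_0(dy)=dy/y$.

\begin{lemma}\label{Parts}
For $0\leq l\leq k$,
\begin{equation}
\int y^{2m_{l+1}}L_l(y)\lambda_l(dy)=m_{l+1}-m_l,
\label{two}
\end{equation}
and, for $1\leq l\leq k$ and $s>0$,
\begin{equation}
\int\bigl(1-L_l(sx)\bigr)\lambda_l(dx)=s^{m_l}/m_l.
\label{zero}
\end{equation}
\end{lemma}
\textbf{Proof.}
The left side of (\ref{two}) is $c_l\int y^{m_{l+1}-m_l}(-L_l'(y))\,dy$. Integration by parts turns it into $m_{l+1}-m_l$ times the integral in (\ref{one}). In (\ref{zero}), substituting $y=sx$ and integrating by parts gives $s^{m_l}/m_l$ times $c_l\int y^{-m_l}(-L_l'(y))\,dy$, which is again the integral in (\ref{one}). The boundary terms vanish since $m_{l+1}>m_l$, and $m_l>0$ in the second case.
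\qed

\section{Two replicas in a Derrida-Ruelle cascade.}

We now allow the general marks of \cite{PT}. The marks $z_a$ of depth $l$ take values in a complete separable metric space. They are generated level by level, independently of $(u_a)$: given the earlier levels, the marks of depth $l$ are independent and $z_a$ has law $\nu_l(\cdot\,|Z_{a^-})$, for some probability kernel $\nu_l$.

Let $X_\alpha=X(Z_\alpha)$, where $X$ is real valued and measurable and $\e\exp X_\alpha<\infty$. For $|a|=l\geq 1$, define recursively
\begin{equation}
X_{a^-}=\frac{1}{m_l}\log\e\bigl(\exp m_lX_a\,\big|\,Z_{a^-}\bigr),\qquad W_a=\exp m_l(X_a-X_{a^-}).
\label{recA}
\end{equation}
Then $X_a$ is a function of $Z_a$, almost surely finite by Jensen's inequality, $X_\emptyset$ is a constant, and $\e(W_a|Z_{a^-})=1$.

From now on the Poisson processes at depth $l$ have intensity $\lambda_l$. This amounts to multiplying their points by $c_l^{1/m_l}$, so the weights $w_\alpha$ are not affected. Let
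$$
S=\sum_\alpha v_\alpha e^{X_\alpha}.
$$

Let $T$ be a finite subtree containing the root, and $T^*=T\setminus\{\emptyset\}$. An {\it embedding} of $T$ is a one-to-one map $\pi$ from $T$ into the whole tree such that $\pi(\emptyset)=\emptyset$ and $\pi(a^-)=\pi(a)^-$ for $a\in T^*$. Given $\tau>0$ and positive numbers $(x_a)_{a\in T^*}$, we write
\begin{equation}
y_a=\tau e^{X_a}\prod_{\emptyset\neq b\preceq a}x_b,\qquad a\in T.
\label{y}
\end{equation}
The next lemma is the Mecke formula applied at every vertex of $T$.

\begin{lemma}\label{Tree}
For $\tau>0$,
\begin{equation}
\e e^{-\tau S}=L_0(\tau e^{X_\emptyset}).
\label{LS}
\end{equation}
More generally, for measurable $F\geq 0$,
\begin{multline}
\e\Bigl[e^{-\tau S}\sum_\pi F\bigl((u_{\pi(a)},z_{\pi(a)})_{a\in T^*}\bigr)\Bigr]\\
=\e\int F\bigl((x_a,z_a)_{a\in T^*}\bigr)\prod_{a\in T}L_{|a|}(y_a)\prod_{a\in T^*}\lambda_{|a|}(dx_a),
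\label{tree}
\end{multline}
where the sum is over all embeddings of $T$.
\end{lemma}
\textbf{Proof.}
We use induction on the depth $k$. For $k=0$ the tree is a single vertex, $S=e^{X_\emptyset}$ and $L_0(y)=e^{-y}$, so there is nothing to prove.

Let $k\geq 1$. Let $\omega_n$ consist of the mark $z_{(n)}$ and of all $(u_a,z_a)$ at the descendants of the vertex $(n)$. Then $S=\sum_n u_{(n)}A_n$, where $A_n$ is a function of $\omega_n$, and we are in the setting of Lemma \ref{Poisson}. Given $z_{(n)}$, the tree rooted at $(n)$ carries a cascade of depth $k-1$ with parameters $m_2,\ldots,m_k$, in which $A_n$, $X_{(n)}$ and $L_1$ play the roles of $S$, $X_\emptyset$ and $L_0$. By (\ref{laplace}), the induction hypothesis, (\ref{zero}) and (\ref{recA}),
$$
-\log\e e^{-\tau S}=\e\int\bigl(1-L_1(\tau xe^{X_{(1)}})\bigr)\lambda_1(dx)
=\frac{\tau^{m_1}}{m_1}\,\e e^{m_1X_{(1)}}=\frac{(\tau e^{X_\emptyset})^{m_1}}{m_1}.
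$$
This is (\ref{LS}), which is also (\ref{tree}) for $T=\{\emptyset\}$.

For any other $T$, we may assume by symmetry that the children of the root in $T$ are $(1),\ldots,(d)$. Let $T_i$ be the branch of $T$ rooted at $(i)$. To embed $T$ is to choose distinct $n_1,\ldots,n_d$ and to embed each $T_i$ in the tree rooted at $(n_i)$. By (\ref{mecke}) and (\ref{LS}), the left side of (\ref{tree}) is therefore
$$
L_0(y_\emptyset)\,\e\int\sum_{\pi_1,\ldots,\pi_d}F\,\prod_{i\leq d}e^{-\tau x_{(i)}A_i}\lambda_1(dx_{(i)}).
$$
Here $\pi_i$ embeds $T_i$ in the tree rooted at $(i)$, and the argument of $F$ is $(x_{(i)},z_{(i)})$ at $(i)$ and $(u_{\pi_i(a)},z_{\pi_i(a)})$ at the other vertices $a$ of $T_i$. Given $z_{(1)},\ldots,z_{(d)}$, the $d$ cascades are independent, so we can apply the induction hypothesis to each in turn, with $\tau x_{(i)}$ in place of $\tau$. This replaces the sum over $\pi_i$ by the integral over $x_a$, $a\in T_i\setminus\{(i)\}$, and the factor $e^{-\tau x_{(i)}A_i}$ by $\prod_{a\in T_i}L_{|a|}(y_a)$. The result is (\ref{tree}).
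\qed

Letting $\tau\to 0$ in (\ref{LS}) shows that $S<\infty$ almost surely. With $X=0$, this also shows that the weights $w_\alpha$ are well defined.

Fix $1\leq r\leq k+1$ and two leaves with $\gamma\wedge\delta=r$. Let $T$ be the union of the paths from the root to $\gamma$ and to $\delta$. For a measurable function $Y$, put
$$
M_r=\e\Bigl[Y(Z_\gamma,Z_\delta)\prod_{a\in T^*}W_a\Bigr].
$$
The following is the general form of the result, Theorem 7 in \cite{PT}.

\begin{theorem}\label{General}
If $Y\geq 0$, or more generally if $M_r$ is well defined, then
\begin{equation}
\e\,\frac{1}{S^2}\sum_{\alpha\wedge\beta=r}v_\alpha v_\beta\,e^{X_\alpha+X_\beta}\,Y(Z_\alpha,Z_\beta)=(m_r-m_{r-1})M_r.
\label{general}
\end{equation}
\end{theorem}
\textbf{Proof.}
Treating the positive and negative parts separately, we may assume that $Y\geq 0$, so that integrals can be taken in any order. The map $\pi\mapsto(\pi(\gamma),\pi(\delta))$ is a bijection from the embeddings of $T$ onto the pairs with $\alpha\wedge\beta=r$. We write
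$$
S^{-2}=\int\tau^2e^{-\tau S}\lambda_0(d\tau)
$$
and use Lemma \ref{Tree} with $F=y_\gamma y_\delta Y(Z_\gamma,Z_\delta)$. If we rename $\tau$ as $x_\emptyset$, the left side of (\ref{general}) becomes
\begin{equation}
\e\Bigl[Y(Z_\gamma,Z_\delta)\int y_\gamma y_\delta\prod_{a\in T}L_{|a|}(y_a)\lambda_{|a|}(dx_a)\Bigr].
\label{integral}
\end{equation}
With the marks fixed, take $(y_a)_{a\in T}$ as the variables of integration. By (\ref{y}), $\log y_a=X_a+\sum_{b\preceq a}\log x_b$. This system is triangular with unit diagonal, so $\prod dx_a/x_a=\prod dy_a/y_a$. For $|a|=l\geq 1$, (\ref{y}) and (\ref{recA}) give
$$
x_a^{-m_l}=W_a\,y_{a^-}^{m_l}\,y_a^{-m_l},
$$
and the root has no such factor because $m_0=0$. Hence
$$
y_\gamma y_\delta\prod_{a\in T}\lambda_{|a|}(dx_a)=\prod_{a\in T^*}W_a\ \prod_{a\in T}y_a^{d_am_{|a|+1}}\lambda_{|a|}(dy_a),
$$
where $d_a$ is the number of children of $a$ in $T$ if $|a|<k$, and the number of times $a$ occurs in the list $\gamma,\delta$ if $|a|=k$ (recall that $m_{k+1}=1$). So (\ref{integral}) equals
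$$
M_r\prod_{a\in T}\int y^{d_am_{|a|+1}}L_{|a|}(y)\lambda_{|a|}(dy).
$$
The last common vertex of the two paths has depth $r-1$ and $d_a=2$, and by (\ref{two}) it contributes $m_r-m_{r-1}$. Every other vertex has $d_a=1$, and by (\ref{one}) it contributes $1$.
\qed

Next we record the formula for one replica, Theorem 6 in \cite{PT}, and the well-known formula for the free energy of a cascade.

\begin{corollary}\label{Cor}
Whenever the right side is well defined,
\begin{equation}
\e\,\frac{1}{S}\sum_\alpha v_\alpha e^{X_\alpha}Y(Z_\alpha)=\e\Bigl[Y(Z_\gamma)\prod_{\emptyset\neq a\preceq\gamma}W_a\Bigr].
\label{single}
\end{equation}
Moreover,
\begin{equation}
\e\log\sum_\alpha w_\alpha e^{X_\alpha}=X_\emptyset.
\label{log}
\end{equation}
\end{corollary}
\textbf{Proof.}
Let $Y$ in Theorem \ref{General} depend only on its first argument. Since $\e(W_a|Z_{a^-})=1$, the factors $W_a$ off the path to $\gamma$ integrate to $1$, starting from the leaf $\delta$. Thus each $M_r$ equals the right side of (\ref{single}), and we sum (\ref{general}) over $1\leq r\leq k+1$.

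By (\ref{LS}), $V=\sum_\alpha v_\alpha$ and $Se^{-X_\emptyset}$ have the same Laplace transform $L_0$, hence the same law. The bounds $\p(V\leq 1/\tau)\leq eL_0(\tau)$ and $\p(V\geq 1/\tau)\leq 2(1-L_0(\tau))$ show that $\log V$ is integrable. Therefore $\e\log(S/V)=X_\emptyset$.
\qed

It remains to return to the spins.

\medskip
\textbf{Proof of Theorem \ref{Main}.}
Condition on $H_N$ and $z_0$, and take $X(Z)=\log\sum_\sigma\exp H_t(\sigma,Z)$. The recursions (\ref{rec}) and (\ref{recA}) then coincide, so (\ref{log}) gives (\ref{same}). Now take $Y=\bar f$, which is bounded. Summing over the spins shows that the left side of (\ref{general}) is the conditional expectation of $\la fI(\alpha\wedge\beta=r)\ra$. Since $(Z_\gamma,Z_\delta)$ has the law of $(Z^1,Z^2)$, the average of $M_r$ over $H_N$ and $z_0$ is (\ref{mu}). This proves (\ref{main}).
\qed

\textbf{Proof of Theorem \ref{Coupled}.}
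Condition again on $H_N$ and $z_0$. Apply (\ref{single}) with the parameters $m_l'$, the marks $(z_l^1,z_l^2)$, $X=X_k^1+X_k^2$ and $Y=\bar f$. By downward induction, the recursion (\ref{recA}) yields $X_l^1+X_l^2$ at every depth $l$. Indeed, for $l\geq r$ the expectation in $(z_l^1,z_l^2)$ factorizes by independence, and for $l<r$ we have $m_l'(X_l^1+X_l^2)=m_lX_l^1$. The density at depth $l$ is therefore $W_l^1W_l^2$ for $l\geq r$ and $W_l^1$ for $l<r$. After averaging over $H_N$ and $z_0$, (\ref{single}) reads $\e\la f\ra_r=\mu_r(f)$.
\qed

\begin{thebibliography}{99}

\bibitem{ASS} Aizenman, M., Sims, R., Starr, S. L. (2007) Mean-field spin glass models from the cavity-ROSt perspective. {\it Contemp. Math.} {\bf 437}, 1--30.

\bibitem{Arguin} Arguin, L.-P. (2007) Spin glass computations and Ruelle's probability cascades. {\it J. Stat. Phys.} {\bf 126}, 951--976.

\bibitem{BS} Bolthausen, E., Sznitman, A.-S. (1998) On Ruelle's probability cascades and an abstract cavity method. {\it Comm. Math. Phys.} {\bf 197}, 247--276.

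\bibitem{CLOP} Camerlenghi, F., Lijoi, A., Orbanz, P., Pr\"unster, I. (2019) Distribution theory for hierarchical processes. {\it Ann. Statist.} {\bf 47}, 67--92.

\bibitem{CM} Chen, H.-B., Mourrat, J.-C. (2026) Free energy of non-convex multi-species spherical spin glasses. arXiv:2609.32710.

\bibitem{DM} Derrida, B., Mottishaw, P. (2017) Finite size corrections to the Parisi overlap function in the GREM. arXiv:1710.04611.

\bibitem{Guerra} Guerra, F. (2003) Broken replica symmetry bounds in the mean field spin glass model. {\it Comm. Math. Phys.} {\bf 233}, 1--12.

\bibitem{LP} Last, G., Penrose, M. (2018) {\it Lectures on the Poisson Process.} Cambridge University Press.

\bibitem{Pan} Panchenko, D. (2013) {\it The Sherrington-Kirkpatrick Model.} Springer.

\bibitem{PT} Panchenko, D., Talagrand, M. (2007) Guerra's interpolation using Derrida-Ruelle cascades. arXiv:0708.3641.

\bibitem{Parisi} Parisi, G. (1980) A sequence of approximated solutions to the S-K model for spin glasses. {\it J. Phys. A} {\bf 13}, L115--L121.

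\bibitem{Pitman} Pitman, J. (2003) Poisson-Kingman partitions. {\it IMS Lecture Notes Monogr. Ser.} {\bf 40}, 1--34.

\bibitem{Ruelle} Ruelle, D. (1987) A mathematical reformulation of Derrida's REM and GREM. {\it Comm. Math. Phys.} {\bf 108}, 225--239.

\bibitem{SK} Sherrington, D., Kirkpatrick, S. (1975) Solvable model of a spin-glass. {\it Phys. Rev. Lett.} {\bf 35}, 1792--1796.

\bibitem{TP} Talagrand, M. (2006) The Parisi formula. {\it Ann. of Math.} {\bf 163}, 221--263.

\bibitem{Tbook} Talagrand, M. (2011) {\it Mean Field Models for Spin Glasses. Volume II.} Springer.

\end{thebibliography}

\end{document}
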